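\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{rema}{Remark}
\newtheorem{asu}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\def\n{\Vert}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\F{{\cal F}}
\def\B{{\cal B}}
\def\U{{\cal U}}
\DeclareMathOperator{\dist}{dist}

\title{MacQueen's $k$-means process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let i.i.d.\ bounded points of $\R^d$ arrive one at a time. The first $k$ of them start $k$ clusters, and each later point joins the cluster with the nearest centre of mass. MacQueen, who introduced this process in 1967, left open whether the centres converge. We show that they approach the set of stationary configurations a.s.\ for every distribution. They converge a.s.\ for every subanalytic density with convex support, including MacQueen's example of the disc, and for every continuous positive density on an interval. In general, however, the answer is negative: for a certain smooth positive density on a disc, two centres rotate for ever with positive probability. The convergence proofs adapt the energy method developed for Jante's law process.
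\end{abstract}

\section{Introduction and auxiliary results}\label{Intro}
This paper is about the sequential procedure which MacQueen~\cite{M} named ``$k$-means''. Take an integer $k\ge2$ and i.i.d.\ copies of a bounded random vector $\zeta$ in $\R^d$. The first $k$ points start $k$ clusters. Each later point joins the cluster whose centre of mass (its {\em mean}) is the nearest, and never leaves it. For absolutely continuous $\zeta$ with convex support, MacQueen proved that the expected squared distance from $\zeta$ to the nearest mean converges a.s. He also proved that, on time average, the means are close to the centroids of their Voronoi cells. Convergence of the means themselves followed only when the possible limits are isolated. He pointed out that even for $k=2$ and $\zeta$ uniform on a disc, his theorems do not exclude that the two means drift around the centre indefinitely.

Our purpose is to decide whether the means converge. To the best of our knowledge this has remained open, later results being about other algorithms. Pag\`es~\cite{P} uses one deterministic step size for all the means. So, Mahajan and Dasgupta~\cite{SMD} prove convergence to the {\em set} of stationary points for a class of step sizes; this class includes a modification of MacQueen's rule, but their result does not cover the rule itself. Portales, Cazelles and Pauwels~\cite{PCP} prove that Lloyd's deterministic iteration converges for subanalytic densities. Single-limit theorems for stochastic gradient methods, such as~\cite{T}, require a smooth objective and a common step size. In MacQueen's process every mean has its own random step size, these can be of different orders, and the objective is not differentiable where two means collide.

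The method comes from Jante's law process, studied by Kennerberg and Volkov~\cite{KV} following Grinfeld et al.~\cite{GVW}. There a configuration is measured by its energy, the sum of squared distances to its centre of mass. The energy is monotone, and its square root bounds the displacement of the configuration. Combining this square root with the position gives a supermartingale, and a configuration which cannot cross a shell infinitely often must converge. We apply these ideas to the total energy of the $k$ clusters. This energy does not tend to zero, so the role of the shrinking quantity passes to the amount of energy which could be saved by reassigning the old points.

Let us fix the notation. The law of $\zeta$ is $\nu$, the sample is $\zeta_1,\zeta_2,\dots$, and $\F_t=\sigma(\zeta_1,\dots,\zeta_t)$. For $t\ge k$, the $i$-th cluster formed from the first $t$ points has size $N_i(t)$, share $w_i(t)=N_i(t)/t$ and mean $X_i(t)$. Thus $X_i(k)=\zeta_i$, and if $\zeta_{t+1}$ joins cluster $i$, then
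$$
X_i(t+1)=X_i(t)+\frac{\zeta_{t+1}-X_i(t)}{N_i(t)+1}.
$$
Ties are resolved in favour of the smallest index, and $c(n)$ denotes the cluster of $\zeta_n$. For a finite list $y=(y_i)$ of points of $\R^d$ put $\n y\n^2=\sum_i\n y_i\n^2$ and
$$
\rho(z,y)=\min_i\n z-y_i\n^2,\qquad W(y)=\E\,\rho(\zeta,y),\qquad S_i(y)=\{z:\ \n z-y_i\n^2=\rho(z,y)\}.
$$
So $W$ is the $k$-means objective and $S_i(y)$ is a closed Voronoi cell. Until Section~\ref{sec-22} we translate and rescale so that the support of $\nu$ contains the origin and has diameter at most $1$. Let $\B$ be the set of $y=(y_1,\dots,y_k)$ with $\n y_i\n\le2$ for all $i$.

The {\em energy} and the energy per point are
$$
G(t)=\sum_{n\le t}\n\zeta_n-X_{c(n)}(t)\n^2,\qquad F(t)=G(t)/t.
$$
As in~\cite{KV}, we rely on the fact that the centre of mass minimizes the sum of squared distances.

\begin{lemma}\label{lemG}
For all $y=(y_1,\dots,y_k)$,
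\begin{equation}\label{eqG}
\sum_{n\le t}\n\zeta_n-y_{c(n)}\n^2=G(t)+\sum_iN_i(t)\n y_i-X_i(t)\n^2 .
\end{equation}
Moreover, $G(t+1)\le G(t)+\rho(\zeta_{t+1},X(t))$.
\end{lemma}
\begin{proof}
Expand the squares around the means; the cross terms cancel within each cluster. For the inequality, use~\eqref{eqG} at time $t+1$ with $y=X(t)$.
\end{proof}

\begin{lemma}\label{lemLLN}
Almost surely the empirical measure of the sample converges weakly to $\nu$, the series
$$
M(t)=\sum_{n\ge t}\frac{\rho(\zeta_{n+1},X(n))-W(X(n))}{n+1}
$$
converges, and for all large $t$
\begin{equation}\label{eqLLN}
|M(t)|\le t^{-1/3},\qquad \sup_{y\in\B}\Big|\frac1t\sum_{n\le t}\rho(\zeta_n,y)-W(y)\Big|\le t^{-1/3}.
\end{equation}
\end{lemma}
\begin{proof}
The first statement is classical. The terms of $M$ are martingale differences bounded by $1/(n+1)$. Hence the series converges, and the Azuma--Hoeffding inequality bounds the probability of $|M(t)|>t^{-1/3}$ by $2\exp(-t^{1/3}/2)$. The function $\rho(z,\cdot)$ is bounded and Lipschitz on $\B$, uniformly over $z$ in the support. Hoeffding's inequality on a $1/t$-net of $\B$ shows that the second bound fails with probability at most $Ct^{dk}\exp(-t^{1/3}/C)$. Both estimates are summable in $t$.
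\end{proof}

Define the {\em gap} and the corrected energy by
$$
\Delta(t)=F(t)-W(X(t))+2t^{-1/3},\qquad \tilde F(t)=F(t)+M(t)+8t^{-1/3}.
$$
Since $G(t)\ge\sum_{n\le t}\rho(\zeta_n,X(t))$, the bounds~\eqref{eqLLN} give, for large $t$,
\begin{equation}\label{eqbasic}
\Delta(t)\ge t^{-1/3},\qquad F(t)\le\tilde F(t)\le F(t)+9t^{-1/3}.
\end{equation}
The next lemma is analogous to the monotonicity of the potential in fictitious play~\cite{MS}.

\begin{lemma}\label{lemmono}
For all $t\ge k$ we have $\tilde F(t+1)\le\tilde F(t)-\Delta(t)/(t+1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemG}, $F(t+1)\le F(t)+[\rho(\zeta_{t+1},X(t))-F(t)]/(t+1)$, that is,
$$
F(t+1)+M(t+1)\le F(t)+M(t)-\frac{\Delta(t)-2t^{-1/3}}{t+1}.
$$
It remains to note that $t^{-1/3}-(t+1)^{-1/3}\ge\frac13(t+1)^{-4/3}\ge\frac14t^{-1/3}/(t+1)$.
\end{proof}

Consequently $\tilde F(t)$ eventually decreases strictly to a limit $F_\infty$, which is also the limit of $F(t)$. For large $m$ let
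$$
E_m=\tilde F(2^m)-F_\infty,\qquad \delta_m=E_m-E_{m+1},
$$
and let $t_m$ minimize $\Delta$ over $2^m\le t<2^{m+1}$. Summing Lemma~\ref{lemmono} over this range gives
\begin{equation}\label{eqtm}
\Delta(t_m)\le2\delta_m\to0 .
\end{equation}
We now show that the square root of the gap bounds the displacement, however unequal the clusters are.

\begin{lemma}\label{lemmove}
If $t$ is large and $t\le t'\le4t$, then
$$
\sum_iw_i(t)\n X_i(t')-X_i(t)\n^2\le30\,\Delta(t').
$$
\end{lemma}
\begin{proof}
Use~\eqref{eqG} at time $t$ with $y=X(t')$, and then~\eqref{eqLLN} at times $t$ and $t'$:
\begin{align*}
G(t)+\sum_iN_i(t)\n X_i(t')-X_i(t)\n^2&=G(t')-\sum_{t<n\le t'}\n\zeta_n-X_{c(n)}(t')\n^2\\
&\le G(t')-(t'-t)W(X(t'))+2(t')^{2/3}.
\end{align*}
After subtracting $G(t)$ and dividing by $t$, the sum in the lemma is at most
$$
\frac{t'-t}{t}\big[F(t')-W(X(t'))\big]+\big[F(t')-F(t)\big]+8(t')^{-1/3}.
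$$
The first term is at most $3\Delta(t')$ and the third at most $8\Delta(t')$. By~\eqref{eqbasic} and the monotonicity of $\tilde F$, the second is at most $9t^{-1/3}\le18\Delta(t')$.
\end{proof}

Let $T_i(t)\subseteq S_i(X(t))$ be the set of values of $\zeta_{t+1}$ which would join cluster $i$, and put
$$
p_i(t)=\nu(T_i(t)),\qquad \gamma_i(t)=\int_{T_i(t)}(z-X_i(t))\,\nu(dz).
$$
The following argument is MacQueen's; we repeat it because we do not make his assumptions on $\nu$.

\begin{lemma}\label{lemMQ}
Almost surely $W(X(t))$ converges and $\sum_t\sum_i\n\gamma_i(t)\n^2/(N_i(t)+1)<\infty$.
\end{lemma}
\begin{proof}
Let $h_t$ be the increment of the mean which moves at step $t+1$, and let $i$ be its index. Keeping the old partition gives $W(X(t+1))\le W(X(t))-2\gamma_i(t)\cdot h_t+\n h_t\n^2$. Hence
$$
W(X(t))-\sum_{n<t}\n h_n\n^2+2\sum_{n<t}\sum_i\frac{\n\gamma_i(n)\n^2}{N_i(n)+1}
$$
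is a supermartingale. It is bounded below, since $\sum_n\n h_n\n^2\le k\sum_{j\ge2}j^{-2}$. So it converges, and both statements follow.
\end{proof}

Together with~\eqref{eqtm}, this shows that
\begin{equation}\label{eqlim}
W(X(t))\to F_\infty,\qquad\Delta(t)\to0.
\end{equation}
By a {\em limit point} we mean a subsequential limit $(x,w)$ of $(X(t),w(t))$. For such a point we write $A=\{i:w_i>0\}$ and $x_A=(x_i)_{i\in A}$. Except in Corollary~\ref{cfinite}, the arguments of Sections~\ref{sec-lim}--\ref{sec-d1} are deterministic, and apply to any outcome for which Lemmas~\ref{lemLLN} and~\ref{lemMQ} hold and the initial points are as the assumptions prescribe.

Here is the plan. In Section~\ref{sec-lim} we show that all limit points are stationary (Theorem~\ref{t1}). In Section~\ref{sec-conv} we prove convergence for subanalytic laws (Theorem~\ref{t2}). Section~\ref{sec-d1} treats $d=1$, where continuity and positivity of the density suffice (Theorem~\ref{t3}). Section~\ref{sec-22} shows that for $k=d=2$ even a smooth positive density is not enough (Theorem~\ref{t4}).

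\section{Limit points}\label{sec-lim}
\begin{asu}\label{AsuH}
Every hyperplane has $\nu$-measure zero.
\end{asu}
Under this assumption the initial means are a.s.\ distinct. They remain distinct, since a mean always moves to an interior point of its own cell. Moreover, $W$ is then differentiable at $X(t)$, with gradient $-2(\gamma_i(t))_{i\le k}$.

\begin{thm}\label{t1}
Let $\zeta$ be any bounded random vector. Almost surely, every limit point $(x,w)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item There is a decomposition $\nu=\nu_1+\dots+\nu_k$ in which $\nu_i$ is a non-negative measure of mass $w_i$, carried by $S_i(x)$, with $\int(z-x_i)\,\nu_i(dz)=0$.
\item Under Assumption~\ref{AsuH}, $x_j\ne x_i$ whenever $j\in A$ and $i\ne j$, and every $\nu_i$ is the restriction of $\nu$ to $S_i(x)$. Consequently $\nabla W(X(t))\to0$ and $p_i(t)-w_i(t)\to0$.
\item If, in addition, the support of $\nu$ is convex, then all $w_i$ are positive. Consequently $\liminf N_i(t)/t>0$, and $\liminf\n X_i(t)-X_j(t)\n>0$ for $i\ne j$.
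\end{enumerate}
\end{thm}
\begin{proof}
Let $(X(\tau_l),w(\tau_l))\to(x,w)$. Passing to a subsequence, assume that the measures $\tau_l^{-1}\sum_{n\le\tau_l,\,c(n)=i}\delta_{\zeta_n}$ converge weakly to $\nu_i$. These limits add up to $\nu$ and have the required masses and barycentres. By~\eqref{eqlim},
$$
\sum_i\int\n z-x_i\n^2\,\nu_i(dz)=F_\infty=W(x)=\sum_i\int\rho(z,x)\,\nu_i(dz),
$$
so $\nu_i$ is carried by $S_i(x)$. This proves (a). The left-hand side is at least $W(x_A)$, and $W(x_A)\ge W(x)$, so we also get
\begin{equation}\label{eqWA}
W(x_A)=F_\infty.
\end{equation}

To prove (b), suppose that $x_i=x_j=a$, where $j\in A$ and $i\ne j$. We first show that this collision lasts for a long time.

\begin{lemma}\label{lemshell}
As $l\to\infty$, both $X_i(t)$ and $X_j(t)$ tend to $a$, uniformly over $t\in[\tau_l,2\tau_l]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemmove} and~\eqref{eqlim}, $X_h(t)\to x_h$ uniformly over these $t$ for every $h\in A$. This takes care of $j$.

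The measure $\nu_j$ has barycentre $a$ and does not charge hyperplanes. So for every unit vector $e$ it charges $\{z:(z-a)\cdot e>r\}$ for some $r>0$. By compactness, one $r$ serves for all $e$. If $0<\n y-a\n\le r$, then a set of positive $\nu_j$-measure is strictly closer to $y$ than to $a$. Since $\nu_j$ is carried by the cell of $a$, adding $y$ to the list $x_A$ gives
\begin{equation}\label{eqshell}
W(x_A,y)<W(x_A)=F_\infty .
\end{equation}
If $N_i$ is bounded, then $X_i$ is eventually constant and we are done. Otherwise the steps of $X_i$ tend to zero, so it cannot jump over a shell around $a$. If the lemma failed, there would therefore be a subsequence of times $\tau_l'\in[\tau_l,2\tau_l]$ with $X_i(\tau_l')\to y$, where $0<\n y-a\n\le r$. Then $\limsup W(X(\tau_l'))\le W(x_A,y)$, which contradicts~\eqref{eqlim} and~\eqref{eqshell}.
\end{proof}

By Lemma~\ref{lemMQ} and the bound $N_h(t)\le t$, we can choose $\tau'_l\in[\tau_l,2\tau_l]$ such that $\gamma_h(\tau'_l)\to0$ for all $h$. Pass to a limit point $(x',w')$ along these times. Then $w'_j\ge w_j/2>0$, and by Lemma~\ref{lemshell} the set $J=\{h:x'_h=a\}$ contains $i$ and $j$. By (a), the cell $S_j(x')$ has positive measure. Almost all of its points are strictly closer to $a$ than to any $x'_h$ with $h\notin J$. Hence, along a subsequence, $p_h(\tau'_l)$ is bounded away from zero for some $h\in J$.

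We finish with a half-space argument, of the kind used for Lloyd's iteration in~\cite{EJR}. Take $h'\in J\setminus\{h\}$, and let $e_l$ be the unit vector in the direction of $X_h(\tau'_l)-X_{h'}(\tau'_l)$. We may assume that $e_l\to e$. On $T_h(\tau'_l)$ we have
$$
(z-X_h(\tau'_l))\cdot e_l\ge-\tfrac12\n X_h(\tau'_l)-X_{h'}(\tau'_l)\n\to0 .
$$
Therefore
$$
\int_{T_h(\tau'_l)}|(z-a)\cdot e|\,\nu(dz)\le\n\gamma_h(\tau'_l)\n+o(1)\to0 .
$$
This is impossible for sets of measure bounded away from zero, because the hyperplane $(z-a)\cdot e=0$ is null. So there is no collision.

It follows that $S_i(x)\cap S_j(x)$ lies in a hyperplane whenever $j\in A$ and $i\ne j$. Since $\nu$ is carried by the cells with indices in $A$, each $\nu_i$ is the restriction of $\nu$ to $S_i(x)$. For $j\in A$ the indicator of $T_j(\tau_l)$ converges $\nu$-a.e.\ to that of $S_j(x)$, so $p_j(\tau_l)\to w_j$ and $\gamma_j(\tau_l)\to0$. For $i\notin A$ we then get $\n\gamma_i(\tau_l)\n\le p_i(\tau_l)\to0$. Every sequence of times has a subsequence converging to a limit point, so (b) is proved.

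In case (c), $x_i$ belongs to the support of $\nu$, and $S_i(x)$ contains a neighbourhood of $x_i$. Hence $w_i=\nu(S_i(x))>0$. The remaining statements follow by compactness.
\end{proof}

For a finite data set, Lemma~\ref{lemMQ} alone is enough to obtain a single limit.
\begin{corollary}\label{cfinite}
If $\zeta$ takes finitely many values, then $X(t)$ converges a.s.
\end{corollary}
\begin{proof}
Let $\U$ be the finite set of $\nu$-centroids of non-empty sets of atoms, and let $p$ be the smallest mass of an atom. Then $\n\gamma_i(t)\n^2\ge p\,p_i(t)\dist(X_i(t),\U)^2$. Let $Y_n$ be the mean of cluster $i$ when it has $n$ points. If $N_i\to\infty$, then Lemma~\ref{lemMQ} and the conditional Borel--Cantelli lemma give $\sum_n\dist(Y_n,\U)^2/(n+1)<\infty$. Now $\n Y_{n+1}-Y_n\n\le1/(n+1)$. So if $\dist(Y_n,\U)\ge\eps$ for a large $n$, the terms with indices in $[n,(1+\eps/2)n]$ contribute at least a positive constant depending on $\eps$. Thus $\dist(Y_n,\U)\to0$, and $Y_n$ converges because its steps tend to zero. If $N_i$ is bounded, there is nothing to prove.
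\end{proof}

\section{Convergence of the means}\label{sec-conv}
The function $W$ is locally Lipschitz, and we denote its Clarke subdifferential by $\partial W$. We use two standard facts about it. It equals $\{\nabla W\}$ where $W$ is $C^1$. It contains $\nabla f(y)$ whenever $f$ is smooth and $W-f$ has a local maximum at $y$.

\begin{defin}\label{defreg}
A limit point $(x,w)$ is {\em regular} if there are $r,\eta>0$ and a positive, non-increasing, integrable function $\psi$ on $(0,\eta)$ such that
\begin{equation}\label{eqKL}
\psi\big(W(y)-F_\infty\big)\,\n g\n\ge1\qquad\text{for all }g\in\partial W(y),
\end{equation}
whenever $y\in\B$, $\max_{i\in A}\n y_i-x_i\n\le r$ and $0<W(y)-F_\infty<\eta$.
\end{defin}
This is the Kurdyka--\L ojasiewicz inequality~\cite{Ku}, a standard tool for descent methods (see~\cite{AMA}). We will apply it at an auxiliary configuration close to $X(t)$. In this way it yields a lower bound on the gap, and no control of the step sizes is needed.

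\begin{prop}\label{proptrap}
Under Assumption~\ref{AsuH}, if one limit point $(x,w)$ is regular, then $w(t)\to w$, and $X_i(t)\to x_i$ for all $i\in A$.
\end{prop}
\begin{proof}
First we note that
\begin{equation}\label{eqsamew}
\text{every limit point $(x',w')$ with $x'_i=x_i$ for all $i\in A$ has $w'=w$.}
\end{equation}
Indeed, $W(x')=W(x_A)$ by~\eqref{eqlim} and~\eqref{eqWA}, so $\rho(z,x')=\rho(z,x_A)$ for $\nu$-a.e.\ $z$. Hence $S_i(x)\subseteq S_i(x')$ up to a null set for $i\in A$. By Theorem~\ref{t1}(b), $w'_i\ge w_i$ for these $i$, and both vectors sum to one.

By~\eqref{eqsamew} and compactness, we can decrease $r$ so that, for all large $t$,
\begin{equation}\label{eqheavy}
\max_{i\in A}\n X_i(t)-x_i\n\le r\quad\Longrightarrow\quad w_i(t)\ge w_i/2\ \text{ for all }i\in A.
\end{equation}
Let
$$
u_m=\max_{i\in A}\n X_i(t_m)-x_i\n,\qquad \Psi(E)=6\int_0^E\big(u^{-1/2}+\psi(u/2)\big)\,du .
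$$

\begin{lemma}\label{lempay}
If $m$ is large and $u_m\le3r/4$, then $\sqrt{\delta_m}\le\Psi(E_m)-\Psi(E_{m+1})$.
\end{lemma}
\begin{proof}
Write $t=t_m$, $X=X(t)$ and $\Delta=\Delta(t)$. By~\eqref{eqLLN} and~\eqref{eqG}, for all $y\in\B$,
$$
W(y)\le F(t)+t^{-1/3}+\n y-X\n^2\le W(X)+\Delta+\n y-X\n^2 .
$$
Let $y^*$ maximize $W(y)-2\n y-X\n^2$ over $\B$. Then
$$
W(X)\le W(y^*)-2\n y^*-X\n^2\le W(X)+\Delta-\n y^*-X\n^2 .
$$
Hence $\n y^*-X\n\le\sqrt\Delta$ and $W(X)\le W(y^*)\le W(X)+2\Delta$. For large $m$, the point $y^*$ is therefore interior to $\B$, it satisfies $\max_{i\in A}\n y^*_i-x_i\n\le r$, and $W(y^*)-F_\infty<\eta$. Also $g=4(y^*-X)$ belongs to $\partial W(y^*)$, and $\n g\n\le4\sqrt{2\delta_m}\le6\sqrt{\delta_m}$ by~\eqref{eqtm}.

By~\eqref{eqbasic} we have $W(X)\ge\tilde F(t)-8\Delta$, and so
$$
W(y^*)-F_\infty\ge E_{m+1}-16\delta_m=E_m-17\delta_m .
$$
If $\delta_m\ge E_m/34$, then $\sqrt{\delta_m}\le6\delta_mE_m^{-1/2}$. Otherwise $W(y^*)-F_\infty\ge E_m/2$, and~\eqref{eqKL} gives $\sqrt{\delta_m}\le6\delta_m\psi(E_m/2)$. In both cases the lemma follows, because the integrand defining $\Psi$ is non-increasing.
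\end{proof}

Suppose that $m$ is large and $u_m\le r/2$. For $t\in[t_m,t_{m+1}]$ and $i\in A$, we have $w_i(t)\ge w_i(t_m)/4\ge w_i/8$ by~\eqref{eqheavy}. Thus Lemma~\ref{lemmove} and~\eqref{eqtm} give
\begin{equation}\label{eqblock}
\n X_i(t)-X_i(t_{m+1})\n\le C\sqrt{\delta_{m+1}},
\end{equation}
with $C$ depending only on $w$. In particular $u_{m+1}\le3r/4$. Lemma~\ref{lempay} then applies at $m+1$, and
$$
u_{m+1}+C\Psi(E_{m+2})\le u_m+C\Psi(E_{m+1}).
$$
The quantity on the right is our counterpart of the supermartingale $\sqrt F+c\mu'$ in~\cite{KV}. We have just seen that, once it is at most $r/2$ for some large $m$, it never increases again. Its lower limit is zero, since $E_m\to0$ and, by Lemma~\ref{lemmove} applied along times converging to $(x,w)$, $\liminf u_m=0$. Hence $u_m\to0$. Now~\eqref{eqblock} shows that $X_i(t)\to x_i$ for $i\in A$, and~\eqref{eqsamew} shows that $w(t)\to w$.
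\end{proof}

\begin{asu}\label{AsuT}
We have $\zeta=\Gamma(U)$, where $U$ is a random vector with a globally subanalytic density and $\Gamma$ is a globally subanalytic map.
\end{asu}
\begin{rema}
Globally subanalytic functions include the semialgebraic ones, and the restrictions of real-analytic functions to compact semialgebraic sets (extended by zero). So the assumption covers the uniform laws on balls, spheres and polytopes, Gaussian mixtures truncated to balls or polytopes, and finite mixtures of all of these.
\end{rema}

\begin{thm}\label{t2}
Under Assumptions~\ref{AsuH} and~\ref{AsuT}, a.s.\ all the shares $N_i(t)/t$ converge, and so does every mean whose limiting share is positive. If, moreover, the support of $\nu$ is convex, then $X(t)$ converges a.s.\ to a configuration of $k$ distinct points, each of which is the centroid of its cell.
\end{thm}
\begin{proof}
We check that every limit point is regular; the route to definability is the one taken in~\cite{PCP}. By Assumption~\ref{AsuT}, $W(y)$ is the integral over $u$ of a globally subanalytic function of $(u,y)$. By~\cite{CM}, such an integral is a finite sum of finite products of globally subanalytic functions and logarithms of positive such functions. Therefore $W$ is definable in the structure $\R_{\rm an,exp}$, which is o-minimal~\cite{DM}.

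The following is proved in~\cite{BDLS}. For a locally Lipschitz function $W$ definable in an o-minimal structure, a bounded set $\B$ and a real number $c$, there are $\eta>0$ and an increasing definable $C^1$ function $\varphi$ on $(0,\eta)$, with $\varphi(0+)=0$, such that $\varphi'(|W(y)-c|)\n g\n\ge1$ whenever $y\in\B$, $0<|W(y)-c|<\eta$ and $g\in\partial W(y)$.

We take $c=F_\infty$. Being definable, $\varphi'$ is monotone on $(0,\eta)$ once $\eta$ is small enough. Let $\psi=\varphi'$ if it is non-increasing, and let $\psi$ be a large constant otherwise. This gives~\eqref{eqKL}, and the theorem follows from Proposition~\ref{proptrap} and Theorem~\ref{t1}.
\end{proof}

\begin{corollary}
If $\zeta$ is uniform on a disc, then the means converge a.s.\ for every $k$.
\end{corollary}

\begin{rema}
When the support is not convex, Theorem~\ref{t2} makes no claim about the position of a mean whose share tends to zero. We also do not treat unbounded $\zeta$.
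\end{rema}

\section{Case $d=1$}\label{sec-d1}
On the line, subanalyticity is not needed. The reason is that the Hessian of $W$ has corank at most one, a situation familiar from gradient-like systems~\cite{HR}.

\begin{thm}\label{t3}
Suppose that $\zeta$ has a density $f$ supported on a compact interval, and that $f$ is continuous and positive in the interior of this interval. Then $X(t)$ converges a.s.
\end{thm}
\begin{proof}
Let $\Lambda$ be the set of subsequential limits of $X(t)$. By Theorem~\ref{t1}, its points have distinct coordinates and are critical points of $W$, all with the value $F_\infty$. The steps of $X$ tend to zero, so $\Lambda$ is compact and connected. Suppose that it is not a single point.

Take $x\in\Lambda$, labelled so that $x_1<\dots<x_k$. For $y$ near $x$, let $b_i=(y_i+y_{i+1})/2$ for $1\le i<k$, and let $b_0,b_k$ be the ends of the support. Then
$$
\partial_iW(y)=2\int_{b_{i-1}}^{b_i}(y_i-z)f(z)\,dz,\qquad
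\partial_{i+1}\partial_iW(y)=-\tfrac12(y_{i+1}-y_i)f(b_i)\ne0 .
$$
Thus $W$ is $C^2$ near $x$. The map $\Theta(y)=(y_1,\partial_1W(y),\dots,\partial_{k-1}W(y))$ has a triangular Jacobian matrix with non-zero diagonal, so it is a $C^1$ diffeomorphism near $x$. In a neighbourhood of $x$, the set $\Lambda$ lies on the curve $u\mapsto\Theta^{-1}(u,0,\dots,0)$. A compact connected set with more than one point has a connected subset with more than one point inside every neighbourhood of each of its points. Hence $\Lambda$ contains an arc of this curve.

Let $x'$ be an interior point of that arc. For $y$ near $x'$, the point $\bar y=\Theta^{-1}(y_1,0,\dots,0)$ belongs to $\Lambda$, and $\n y-\bar y\n\le C\n\nabla W(y)\n$. Since $\nabla W(\bar y)=0$ and $W(\bar y)=F_\infty$,
$$
|W(y)-F_\infty|\le C'\n y-\bar y\n^2\le C''\n\nabla W(y)\n^2 .
$$
So $x'$, with its shares (all positive), is a regular limit point, with $\psi(u)=\sqrt{C''/u}$. By Proposition~\ref{proptrap}, $X(t)\to x'$, which is a contradiction.
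\end{proof}

\section{Case $k=d=2$}\label{sec-22}
We now show that the behaviour which MacQueen could not exclude does occur under his assumptions. The idea is to build into $W$ a flat spiral valley, as in the non-convergent gradient flow of Palis and de Melo~\cite{PM}. Write $e_\theta=(\cos\theta,\sin\theta)$.

\begin{thm}\label{t4}
There is a centred closed disc in $\R^2$, and a strictly positive $C^\infty$ probability density on it, for which the following holds when $k=2$. With positive probability,
$$
X_1(t)=e_{\theta(t)}+o(1),\qquad X_2(t)=-e_{\theta(t)}+o(1),
$$
where $\theta(t)\to\infty$ and $\theta(t+1)-\theta(t)\to0$. On this event each mean accumulates at every point of the unit circle.
\end{thm}
\begin{proof}
Let $\Xi(\phi)=\frac43-\cos\phi$. We will use the following properties:
\begin{equation}\label{eqXi}
(\Xi-\Xi')(\tfrac\pi{12})=\tfrac43-\sqrt{\tfrac32}>0,\qquad(\Xi-\Xi')(\tfrac\pi4)=\tfrac43-\sqrt2<0,\qquad \Xi'>\tfrac14\ \text{ on }[\tfrac\pi{12},\tfrac\pi4].
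\end{equation}
For $\eps>0$ define a smooth function $\Phi$ by $\Phi(\theta,0)=0$ and, for $s>0$,
$$
\Phi(\theta,s)=\eps e^{-1/s}\,\Xi(1/s-\theta),\qquad\Phi(\theta,-s)=\Phi(\theta+\pi,s).
$$

\begin{lemma}\label{lemdens}
For some $\eps>0$ and $R\ge3$ there is a strictly positive $C^\infty$ probability density on the disc $\n z\n\le R$ such that $\E\zeta=0$ and
$$
h(\theta,s):=\E|\zeta\cdot e_\theta-s|=\sqrt{1+s^2}-\Phi(\theta,s)\qquad\text{for }|s|\le1.
$$
\end{lemma}
\begin{proof}
The density $f_0(z)=\pi^{-1}(1+\n z\n^2)^{-2}$ has one-dimensional marginals $\frac12(1+s^2)^{-3/2}$, so $\int|z\cdot e_\theta-s|f_0(z)\,dz=\sqrt{1+s^2}$. Let $H_R(s)$ be the part of this integral which comes from $\n z\n>R$, and let $\mu_R=\int_{\n z\n>R}f_0$. The function $H_R$ is even, $H_R(0)\to0$ as $R\to\infty$, and for $|s|\le2$
$$
H_R''(s)=\frac4\pi\int_R^\infty\frac{r\,dr}{(1+r^2)^2\sqrt{r^2-s^2}} .
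$$
Hence $H_R\to0$ on $[-2,2]$ together with all its derivatives.

Take a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$, and set
$$
u(\theta,s)=\chi(s)\big[H_R(s)-\Phi(\theta,s)\big]+(1-\chi(s))\,\mu_R|s|,\qquad g=\tfrac12\,\partial_s^2u .
$$
The function $g$ is smooth and vanishes for $|s|\ge2$. Integration by parts gives
\begin{equation}\label{eqg}
\int g(\theta,s)\,ds=\mu_R,\qquad\int s\,g(\theta,s)\,ds=0,\qquad\int|s'-s|\,g(\theta,s')\,ds'=u(\theta,s).
\end{equation}

We use the range and support theorems for the Radon transform~\cite[Chapter~I, \S2]{H}. Suppose that $g$ is smooth, vanishes for $|s|\ge2$, satisfies $g(\theta+\pi,-s)=g(\theta,s)$, and that for every $j\ge0$ the moment $\int s^jg\,ds$ is a homogeneous polynomial of degree $j$ in $e_\theta$. Then there is a smooth $f_1$, vanishing outside $\n z\n\le2$, whose integral over each line $z\cdot e_\theta=s$ equals $g(\theta,s)$.

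Our $g$ has the form $g_0(s)+g_1(s)\cos\theta+g_2(s)\sin\theta$, with $g_0$ even and $g_1,g_2$ odd. Its even moments are constant and its odd moments are linear in $e_\theta$. Since $\n e_\theta\n^2=1$, the conditions hold. The Fourier transform of $f_1$ along the direction $e_\theta$ is that of $g(\theta,\cdot)$, so Fourier inversion gives $\sup|f_1|\le C\sup_\theta\n g(\theta,\cdot)\n_{C^3}$. This tends to zero as $R\to\infty$ and $\eps\to0$. Hence, for suitable $R$ and $\eps$, the function $f_0+f_1$ is positive on the disc $\n z\n\le R$. By~\eqref{eqg}, its restriction to this disc has all the required properties.
\end{proof}

Fix this density. The constants below may depend on it, but not on the parameters $v_0$ and $T$ introduced later. Let $\sigma_n=1$ if $c(n)=1$, and $\sigma_n=-1$ otherwise. Put
$$
\bar\zeta(t)=\frac1t\sum_{n\le t}\zeta_n,\qquad q(t)=(a(t),\omega(t))=\frac1t\sum_{n\le t}\sigma_n\,(\zeta_n,-1)\in\R^2\times\R .
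$$
Then
\begin{equation}\label{eqXq}
X_1=\frac{\bar\zeta+a}{1-\omega},\qquad X_2=\frac{\bar\zeta-a}{1+\omega}.
\end{equation}
Write $a=\ell e_\theta$ and $s=\ell\omega/(1-\omega^2)$, and work in a small fixed neighbourhood of the circle $\{\ell=1,\ \omega=0\}$. If $\bar\zeta(t)=0$, the next sign is $\sigma={\rm sgn}(\zeta\cdot e_\theta-s)$. Differentiating $h$, we find
$$
-\E\sigma=h_s,\qquad\E[\sigma\,\zeta\cdot e_\theta]=h-sh_s,\qquad\E[\sigma\,\zeta\cdot e_{\theta+\pi/2}]=h_\theta .
$$
The density and its support are bounded, so for general $\bar\zeta(t)$
$$
\E[q(t+1)-q(t)\mid\F_t]=\frac{b(q(t))+O(\n\bar\zeta(t)\n)}{t+1},
$$
where $b$ is the smooth vector field
\begin{equation}\label{eqODE}
\dot\omega=h_s-\omega,\qquad\dot\ell=h-sh_s-\ell,\qquad\ell\,\dot\theta=h_\theta .
\end{equation}
Introduce the coordinates
$$
v=1/s,\qquad\phi=v-\theta,\qquad\xi=(1+s^2)^{-1/2}-\ell ,
$$
where $\theta$ is followed continuously along paths.

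\begin{lemma}\label{lemspiral}
For every $C_0$ there is an arbitrarily large $v_0$ with the following property. Let $\tilde q(\tau)$, $\tau\ge\tau_0$, be a continuous piecewise linear path which satisfies $\n\dot{\tilde q}-b(\tilde q)\n\le C_0e^{-\tau/3}$ while it is in the neighbourhood above. Suppose that at time $\tau_0$ we have $v>v_0+\pi/6$ and
\begin{equation}\label{eqregion}
\tfrac\pi{12}<\phi<\tfrac\pi4,\qquad|\xi|<v^2e^{-v},\qquad v_0<v<\tau/4 .
\end{equation}
Then~\eqref{eqregion} holds for all $\tau\ge\tau_0$, and $\theta\to\infty$.
\end{lemma}
\begin{proof}
We estimate the derivatives up to the first time at which~\eqref{eqregion} fails. During this period the error $C_0e^{-\tau/3}$ is $O(e^{-4v/3})$. We also have
$$
\Phi=O(e^{-v}),\qquad\Phi_s=\eps v^2e^{-v}(\Xi-\Xi')(\phi),\qquad\Phi_\theta=-\eps e^{-v}\Xi'(\phi).
$$
Near the origin, $\omega$ is a smooth function of $(s,\xi)$. It equals $s/\sqrt{1+s^2}$ if $\xi=0$ or $s=0$, so $\omega=s/\sqrt{1+s^2}+O(|s\xi|)$. Substituting $h=\sqrt{1+s^2}-\Phi$ into~\eqref{eqODE}, we get
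$$
\dot\omega=-\Phi_s+O(ve^{-v}),\qquad\dot\ell=\xi+O(ve^{-v}).
$$
As a function of $(\omega,\ell)$, the offset $s$ has partial derivatives $1+O(1/v)$ and $O(1/v)$. Hence $\dot s=-\Phi_s+O(ve^{-v})$, and
\begin{align*}
\dot v&=v^4e^{-v}\big[\eps(\Xi-\Xi')(\phi)+O(1/v)\big],\\
\dot\theta&=e^{-v}\big[\eps\,\Xi'(\phi)+O(1/v)\big],\\
\dot\xi&=-\xi+O(ve^{-v}).
\end{align*}

Let $v_0$ be large. By~\eqref{eqXi}, $\dot\phi=\dot v-\dot\theta$ is positive at $\phi=\pi/12$ and negative at $\phi=\pi/4$. When $|\xi|=v^2e^{-v}$, the derivative of $|\xi|$ is at most $-\frac12v^2e^{-v}$, whereas that of $v^2e^{-v}$ is $O(v^6e^{-2v})$. Next, $\dot v<1/4$. Finally, $\dot\theta\ge\eps e^{-v}/8$, so $v=\theta+\phi\ge v(\tau_0)-\pi/6>v_0$. Thus none of the inequalities~\eqref{eqregion} can be the first to fail.

If $\theta$ were bounded, $v$ would be bounded too, and then $\dot\theta$ would be bounded away from zero. Hence the increasing function $\theta$ tends to infinity.
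\end{proof}

It remains to apply the lemma to our process. Let $M'(t)$ be the sum over $n\ge t$ of the martingale differences $q(n+1)-\E[q(n+1)\mid\F_n]$, which are $O(1/n)$. Let $T$ be large, and condition on $\F_T$, assuming that $\n\bar\zeta(T)\n\le T^{-1/3}$. By the Azuma--Hoeffding inequality, with conditional probability at least $1/2$,
\begin{equation}\label{eqgood}
\n M'(t)\n\le t^{-1/3},\qquad\n\bar\zeta(t)\n\le2t^{-1/3}\qquad\text{for all }t\ge T.
\end{equation}
The increments of $q(t)+M'(t)$ are exactly $\E[q(t+1)-q(t)\mid\F_t]$. Place these points at the times $\tau=\sum_{n\le t}1/n$ and interpolate linearly. On the event~\eqref{eqgood}, the resulting path $\tilde q$ satisfies the differential inequality of Lemma~\ref{lemspiral}, with a constant $C_0$ which does not depend on $T$. Fix the corresponding $v_0$.

Let $(a^*,\omega^*)$ be the point with $v=v_0+1$, $\phi=\pi/6$ and $\xi=0$. Put $x_1^*=a^*/(1-\omega^*)$ and $x_2^*=-a^*/(1+\omega^*)$. With positive probability, $\lfloor(1-\omega^*)T/2\rfloor$ of the first $T$ points, including $\zeta_1$, fall within $1/T$ of $x_1^*$, and all the others, including $\zeta_2$, fall within $1/T$ of $x_2^*$. Then $q(T)=(a^*,\omega^*)+O(1/T)$ and $\bar\zeta(T)=O(1/T)$. If $T$ is large and~\eqref{eqgood} holds as well, the initial conditions of Lemma~\ref{lemspiral} are met.

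So with positive probability $\theta\to\infty$ along $\tilde q$. Then $v\to\infty$, and hence $\omega\to0$ and $\ell\to1$. The theorem now follows from~\eqref{eqXq} and~\eqref{eqgood}.
\end{proof}

\end{document}
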